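\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CIc}{\mathcal{C}^\infty_{\mathrm c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\WF}{\mathrm{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
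\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\newcommand{\pfstep}[1]{$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{Cone points without diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkowski and Wunsch conjectured that a cone which does not diffract waves is a quotient of Euclidean space, and proved this for real analytic cross sections of dimension two. We prove the conjecture in every dimension, and for smooth metrics, when the cross section has a point without geodesic loops of length at most $\pi$, and when it is close to a spherical space form. We also prove it for Zoll cross sections, apart from one family in dimensions $4q+1$. Under the first of these hypotheses, we moreover classify the complex- or matrix-valued inverse square potentials which do not diffract; non-flat examples exist on cones over projective spaces.

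The main tool is a $\CI$ version of the microlocal Holmgren theorem for Lagrangian distributions. It implies that the arrival time of the last ray depends continuously on the endpoints, which forces a cross section with a loop-free point to be a Blaschke manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{SI}

A wave striking a cone point typically produces a diffracted wave which leaves in all directions. We study the question of when this wave is absent.

Let $(Y,g_Y)$ be a smooth closed connected Riemannian manifold of dimension $d\geq 2$. On the cone $(0,\infty)_r\times Y$ with metric $g=\dd r^2+r^2g_Y$, consider
\begin{equation}
\label{EqIP}
  P=\Delta_g+r^{-2}V,\qquad V\in\CI(Y;\C^{N\times N}),
\end{equation}
where Laplacians are nonnegative. Put $\nu_0=\frac{d-1}{2}$. We always assume that $\Delta_Y+\nu_0^2+V$ has no spectrum in $(-\infty,0]$, and set
\[
  \nu=(\Delta_Y+\nu_0^2+V)^{1/2},\qquad A=e^{-i\pi\nu}.
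\]
The operator $-iA$ is the scattering matrix of $P$. Geometric optics connects an incoming direction $x\in Y$ only to the outgoing directions in
\[
  Z_x=\{\exp_x(\pi v)\colon v\in T_xY,\ |v|=1\}.
\]
The Schwartz kernel of $A$ is smooth off the compact symmetric set $Z=\{(x,y)\colon y\in Z_x\}$. Its restriction to the complement of $Z$ is the \emph{diffraction coefficient}.

\begin{definition}[Non-diffractive operators]
\label{DefI}
  We call $P$ \emph{non-diffractive} if the Schwartz kernel of $A$ is supported in $Z$.
\end{definition}

For $V=0$, the diffraction coefficient is a nonzero multiple of the principal symbol of the diffracted wave \cite{CT,FW,MYang}. Thus, if the kernel of $e^{-it\sqrt{\Delta_g}}$ has only the singularities predicted by geometric optics, which is the definition used in \cite{GW}, then $\Delta_g$ is non-diffractive in our sense; see \cite[\S1]{GW}. By the method of images, this happens when $Y$ has constant curvature $1$. Galkowski--Wunsch \cite{GW} conjectured that there are no other examples.

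To state our results, we introduce for $T>0$ the \emph{single ray condition}
\begin{equation}
\label{EqIRay}
  \parbox{0.78\textwidth}{there is a nonempty open set of pairs $(x,y)\in Y\times Y$ which are joined by at most one geodesic of length $\leq T$.}
  \tag{$\mathrm R_T$}
\end{equation}
By compactness, it holds near $(x,x)$ if $x$ is not the base point of a nonconstant geodesic loop of length $\leq T$. In particular, it holds if the injectivity radius exceeds $T/2$ at one point.

\begin{thm}[Rigidity of non-diffractive cones]
\label{ThmIL}
  Suppose $\Delta_g$ is non-diffractive. Then $Y$ has constant curvature $1$ in each of the following cases.
  \begin{enumerate}
  \item\label{ItIRay} $Y$ satisfies $(\mathrm R_\pi)$. In this case, $Y$ is the unit sphere.
  \item\label{ItIZoll} $Y$ is Zoll, meaning that its geodesics are simple closed curves of a common length $\ell$. Here we exclude the case that $Y$ is a homotopy sphere with $d\equiv 1\bmod 4$ and $\pi/\ell\in\N$.
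  \item\label{ItINear} No geodesic segment of length $\leq\pi/2$ has conjugate endpoints, and $Z_x\cap Z_{x'}=\emptyset$ for some $x,x'\in Y$. This includes all metrics which are sufficiently $\mathcal C^2$-close to a given metric of constant curvature $1$.
  \end{enumerate}
\end{thm}

In the presence of a potential, flatness fails: the potential can cancel the diffraction caused by the geometry.

\begin{thm}[Non-diffractive inverse square potentials]
\label{ThmIV}
  Suppose $Y$ satisfies $(\mathrm R_\pi)$. Then the operator~\eqref{EqIP} is non-diffractive if and only if $Y$ is one of the spaces
  \[
    \Sph^d,\qquad \mathbb{RP}^{4q+1},\quad \mathbb{CP}^{2q+1},\quad \mathbb{HP}^{q+1}\quad(q\geq 1),\qquad \mathbb{OP}^2
  \]
  with its symmetric metric of diameter $\pi$, and
  \[
    V=\bigl((\nu_0-\tfrac b4)^2-\nu_0^2\bigr)I,
  \]
  where $b$ is the dimension of the cut locus of a point, so $b=0,4q,4q,4q,8$, respectively.
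\end{thm}

For example, $\Delta_g-4r^{-2}$ is non-diffractive on the cone over $\mathbb{CP}^3$. On $\R^n$ with $n\geq 3$, by contrast, every nonzero potential of the above type diffracts, whether or not it is symmetric.

Diffraction on exact cones was computed by Cheeger--Taylor \cite{CT}. Melrose--Wunsch \cite{MW} showed on general conic manifolds that the diffracted wave is smoother than a nonfocusing incident wave. Hintz \cite{Hintz} proved semiclassical propagation estimates and a diffractive improvement for a class of operators which need not be symmetric; for potentials as in~\eqref{EqIP}, his model operator at the cone point is $P-1$. These results bound the diffracted wave from above. Whether it is actually present is the high frequency counterpart of the question whether corners always scatter \cite{BPS}; see \cite{BCLX} for a recent use of diffracted waves in an inverse problem.

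The closest earlier work is \cite{GW}. There it is shown that if $Y$ is real analytic and the cone does not diffract, then all geodesics of $Y$ are $2\pi$-periodic, and that if in addition $d=2$, then $Y$ is $\Sph^2$ or $\mathbb{RP}^2$. Analyticity is used to find a piece of $Z$ which is a submanifold. For $d=2$, the order of the kernel of $A$ on this piece then forces $Z$ to be a graph, and the theorems of Gromoll--Grove and Green on surfaces become applicable. We take from \cite{GW} the reduction to a support condition, the aim of reaching a Blaschke manifold, and, in \S\ref{SsAV}, the comparison of orders. Theorem~\ref{ThmIV} shows that in higher dimensions the order of the kernel does not force $Z$ to be a graph.

\begin{rmk}[What remains open]
\label{RmkIOpen}
  We do not prove the full conjecture. What we obtain without any hypothesis on $Y$ is stated in parts~\eqref{ItGClosed} and~\eqref{ItGDich} of Theorem~\ref{ThmG}. In the case excluded from Theorem~\ref{ThmIL}\eqref{ItIZoll}, the set $Z$ is the diagonal, and non-diffraction says only that the spectrum of $\nu$ lies in $\nu_0+2\Z$. Our geometric arguments give no information there.
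\end{rmk}

\begin{rmk}[Use of the Blaschke conjecture]
  A proof of the Blaschke conjecture appeared in the recent preprint \cite{OAI}. We use it for the `only if' part of Theorem~\ref{ThmIV}, and for Theorem~\ref{ThmIL}\eqref{ItIZoll} when $\ell<\pi$. All other results of this paper are independent of it.
\end{rmk}

\subsection{Sketch of the proof}

If $P$ is non-diffractive, then $A\delta_x$ is a Lagrangian distribution supported on the wave front $Z_x$. For a smooth metric, this front may be very singular, and we do not attempt to stratify it. We instead touch it from the outside by a ball. In the analytic category, an exterior conormal to the support of a distribution lies in its analytic wave front set. For the $\CI$ wave front set this is false in general, but we prove that it is true for Lagrangian distributions with nonvanishing principal symbol.

Consequently, every shortest path from a point $y$ to $Z_x$ is part of a geodesic issuing from $x$. The \emph{longest} geodesic from $x$ to $y$ among those of length $\leq\pi$ therefore has length $\pi-\dist(y,Z_x)$, which is continuous in $(x,y)$. This prevents new rays from appearing behind the first one. If there is only one ray somewhere, then by connectedness there is only one ray everywhere off the cut locus, and $Y$ is a Blaschke manifold.

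For $V=0$, finite speed of propagation now gives a family of vanishing spectral sums. A suitable test function extracts from them that $\vol(Y)=\vol(\Sph^d)$, which is the case of equality in Berger's isoembolic inequality. For general $V$, we use that the full symbol of a conormal distribution supported on a submanifold is a polynomial.

\subsection{Outline of the paper}

In \S\ref{SR}, we collect the facts about wave groups and closed geodesics which we use. The Holmgren type theorem is proved in \S\ref{SS}. Its geometric consequences, which hold for all potentials, are the content of Theorem~\ref{ThmG} in \S\ref{SG}. In \S\ref{SA}, we deduce Theorems~\ref{ThmIL} and~\ref{ThmIV}.

\section{Review of wave groups and of manifolds with closed geodesics}
\label{SR}

We identify vectors and covectors on $Y$ using the metric. For $v$ in the unit sphere bundle $SY$, we write $\gamma_v\colon\R\to Y$ for the geodesic with initial velocity $v$, and $\Phi_t(v)=\gamma_v'(t)$ for the geodesic flow. The closed conic Lagrangian submanifold
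\[
  \Lambda_x=\{\lambda\Phi_\pi(v)\colon v\in S_xY,\ \lambda>0\}\subset T^*Y\setminus 0
\]
projects onto $Z_x$.

\subsection{The half wave group}

Fix $\mu>0$, and put
\begin{equation}
\label{EqRRef}
  \nu_\circ=(\Delta_Y+\mu^2)^{1/2},\qquad A_\circ=e^{-i\pi\nu_\circ},\qquad W=V+(\nu_0^2-\mu^2)I.
\end{equation}

\begin{lemma}[Structure of the scattering matrix]
\label{LemmaRA}
  The distribution $A_\circ\delta_x$ is a classical Lagrangian distribution of order $d/4$ associated with $\Lambda_x$, and its principal symbol vanishes nowhere. The difference $A\delta_x-(A_\circ\delta_x)I$ is a classical Lagrangian distribution of order $d/4-1$. Its principal symbol at $\lambda\Phi_\pi(v)$ equals that of $A_\circ\delta_x$ multiplied by
  \begin{equation}
  \label{EqRq}
    -\frac{i}{2\lambda}\int_0^\pi W(\gamma_v(t))\,\dd t.
  \end{equation}
\end{lemma}
\begin{proof}
  The operator $A_\circ$ is an elliptic classical Fourier integral operator of order $0$ associated with $\Phi_\pi$ \cite[\S1]{DG}, which gives the first statement. For the second, we use the averaging argument of Weinstein \cite{Weinstein}. By \cite{Seeley}, $\nu$ is a classical pseudodifferential operator with principal symbol $|\eta|I$. The difference $B=\nu-\nu_\circ$ satisfies $\nu_\circ B+B\nu=W$, hence has order $-1$ and principal symbol $W/(2|\eta|)$. Now $U(t)=e^{it\nu_\circ}e^{-it\nu}$ solves
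  \[
    U'(t)=-iB(t)U(t),\qquad U(0)=I,\qquad B(t)=e^{it\nu_\circ}Be^{-it\nu_\circ}.
  \]
  By Egorov's theorem and iteration of this equation, $U(\pi)-I$ is a classical pseudodifferential operator of order $-1$ with principal symbol~\eqref{EqRq} at $\lambda v$. It remains to note that $A=A_\circ U(\pi)$.
\end{proof}

If $P$ is non-diffractive, then $\supp A\delta_x\subset Z_x$ for every $x\in Y$.

\subsection{Blaschke and Zoll manifolds}
\label{SsRB}

One calls $Y$ a \emph{Blaschke manifold} if $\inj Y=\diam Y$. We use the following results.
\begin{enumerate}
\item[(B1)] One has $\vol(Y)\geq(\inj Y/\pi)^d\vol(\Sph^d)$, with equality only for round spheres (Berger \cite{Berger}).
\item[(B2)] A Blaschke manifold homeomorphic to a sphere is round (Berger, Kazdan, Weinstein, Yang; see \cite[Appendices~D and~E]{Besse} and \cite{CTYang}).
\item[(B3)] Every Blaschke manifold is, up to scale, a compact rank one symmetric space \cite[Theorem~1.1]{OAI}.
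\item[(B4)] If $Y$ is Zoll with length $\ell$, the number $\alpha$ of points conjugate to $\gamma_v(0)$ in $0<t<\ell$, counted with multiplicity, is independent of $v$. If $\alpha>0$, then either $\alpha=d-1$ and $Y$ is a homotopy sphere, or $d$ is even and $\alpha\in\{1,3,7\}$ (Bott--Samelson, see \cite[Theorem~7.23]{Besse}). The distance from the $j$-th eigenvalue of $\sqrt{\Delta_Y}$ to $\frac{2\pi}{\ell}(\Z+\frac{\alpha+d-1}{4})$ tends to $0$ as $j\to\infty$ \cite{Weinstein,CdV}.
\end{enumerate}
We record a classical consequence of (B2).

\begin{lemma}[Refocusing at the first conjugate point]
\label{LemmaRFocus}
  Suppose that for every $x\in Y$, the point $\gamma_v(T)$ is independent of $v\in S_xY$, and no $\gamma_v(t)$ with $0<t<T$ is conjugate to $x$ along $\gamma_v$. Then $Y$ has constant curvature $(\pi/T)^2$.
\end{lemma}
\begin{proof}
  Since $S_xY$ is connected, the hypotheses pass to the universal cover $\tilde Y$. For $x\in\tilde Y$, let $x'$ be the common endpoint. Then $\exp_x$ induces a continuous map from the sphere $\{|w|\leq T\}/\{|w|=T\}$ to $\tilde Y$, which is a local diffeomorphism in $|w|<T$. It is also a local homeomorphism at the remaining point: we have $\gamma_v(T-t)=\gamma_{-\Phi_T(v)}(t)$, and $v\mapsto-\Phi_T(v)$ is a continuous injection $S_x\tilde Y\to S_{x'}\tilde Y$, hence a homeomorphism. The induced map is thus a covering, and therefore a homeomorphism. It follows that $\inj\tilde Y=\diam\tilde Y=T$, and (B2) applies.
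\end{proof}

\section{Supports of Lagrangian distributions}
\label{SS}

For the analytic wave front set of an arbitrary distribution, the following statement is Kashiwara's watermelon theorem, which sharpens the microlocal Holmgren theorem; see \cite[Theorems~8.5.6 and~9.6.6]{Hormander}. The use of Hopf's boundary lemma below is modeled on Sj\"ostrand's proof of that result \cite{Sjostrand}. In the $\CI$ category, one gains only a large multiple of $\log\lambda$ at frequency $\lambda$, instead of a multiple of $\lambda$. This suffices for Lagrangian distributions because stationary phase controls a logarithmic derivative up to $\cO(1)$.

\begin{prop}[Exterior conormals]
\label{PropS}
  Let $M$ be a smooth manifold and $\Lambda\subset T^*M\setminus 0$ a closed conic embedded Lagrangian submanifold. Let $u$ be a classical Lagrangian distribution associated with $\Lambda$ whose principal symbol vanishes nowhere. Let $z\in M$, and let $f\in\CI(M;\R)$ satisfy
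  \[
    f(z)=0,\qquad \dd f(z)\neq 0,\qquad f\leq 0\ \text{on $\supp u$ near $z$}.
  \]
  If $\xi_0\in\Lambda\cap T_z^*M$, then every nonzero covector $\xi_0+\sigma_1\dd f(z)$, $\sigma_1\in\R$, lies in $\Lambda$. In particular, if $\Lambda\cap T_z^*M\neq\emptyset$, then $\dd f(z)$ and $-\dd f(z)$ both lie in $\Lambda$.
\end{prop}
\begin{proof}
  The last statement follows by letting $\sigma_1\to\pm\infty$. For the first, choose coordinates $y=(s,y')$ centered at $z$ with $s=f$, and denote the dual coordinates by $(\varsigma,\eta)$. Suppose for a contradiction that $\xi_0+\sigma_1\dd s$ is nonzero and does not lie in $\Lambda$. Put
  \[
    \psi_\sigma(y)=\xi_0\cdot y+\sigma s+\tfrac{\kappa}{2}|y'|^2,\qquad\sigma\in\C.
  \]

  \pfstep{Step 1: choice of $\kappa\in\R$.} Since $\WF(u)=\Lambda$, the projection of $\Lambda$ lies in $\supp u$. Hence $s|_\Lambda$ has a local maximum at $(0,\xi_0)$, and the tangent space $L$ of $\Lambda$ at this point is contained in $\{\delta s=0\}$. A vector in $L$ which is tangent to the graph of $\dd\psi_0$ therefore has the form
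  \[
    (\delta s,\delta y',\delta\varsigma,\delta\eta)=(0,w,0,\kappa w).
  \]
  Since $L$ is isotropic, vectors $w$ arising from different values of $\kappa$ are orthogonal. Thus for all but finitely many $\kappa$ only $w=0$ occurs. We fix such a $\kappa$; the graph of $\dd\psi_0$ then meets $\Lambda$ transversally at $(0,\xi_0)$.

  \pfstep{Step 2: three estimates.} Let $\chi\in\CIc$ be equal to $1$ near $0$ and have sufficiently small support. For $\lambda\geq 2$, define the entire function
  \[
    F_\lambda(\sigma)=\langle\chi u,e^{-i\lambda\psi_\sigma}\rangle.
  \]
  First, for some $m\in\N$,
  \begin{equation}
  \label{EqSGrowth}
    |F_\lambda(\sigma)|\leq C\lambda^m(1+|\sigma|)^m,\qquad\Im\sigma\geq 0.
  \end{equation}
  Indeed, as $s\leq 0$ on $\supp(\chi u)$, we may multiply the test function by $\theta(\lambda(1+|\sigma|)s)$, where $\theta$ is smooth, equal to $1$ on $(-\infty,1]$, and equal to $0$ on $[2,\infty)$. On the support of this factor we have $|e^{-i\lambda\psi_\sigma}|=e^{\lambda s\Im\sigma}\leq e^2$, and each derivative costs a factor $C\lambda(1+|\sigma|)$.

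  Second, there is a compact interval $J\not\ni 0$ with $\sigma_1$ in its interior such that, for $\sigma\in J$ and $y\in\supp\chi$, the covector $\dd\psi_\sigma(y)$ is nonzero and lies outside of $\WF(u)$. Therefore
  \begin{equation}
  \label{EqSSmall}
    F_\lambda(\sigma)=\cO(\lambda^{-\infty})\quad\text{uniformly for }\sigma\in J.
  \end{equation}

  Third, let $\eps>0$ be small, with $J\cap[-\eps,\eps]=\emptyset$. By Step~1, for real $|\sigma|\leq\eps$ the graph of $\dd\psi_\sigma$ over $\supp\chi$ meets $\Lambda$ in exactly one point, lying over a point $y(\sigma)$ with $y(0)=0$, and the intersection is transversal. Write $u$ microlocally near $(0,\xi_0)$ as an oscillatory integral with nondegenerate homogeneous phase function $\phi(y,\vartheta)$, and replace $\vartheta$ by $\lambda\vartheta$. Transversality means that the critical point of $\phi-\psi_\sigma$ in $(y,\vartheta)$ is nondegenerate. Stationary phase with parameters \cite[\S7.7]{Hormander} gives, for some $m'\in\R$,
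  \begin{equation}
  \label{EqSStat}
    F_\lambda(\sigma)=\lambda^{m'}e^{i\lambda\varphi(\sigma)}a(\sigma,\lambda),\qquad|\sigma|\leq\eps.
  \end{equation}
  Here $\varphi$ is the critical value, which is real. All $\sigma$-derivatives of $a$ are bounded uniformly in $\lambda$, and $|a|\geq c>0$ for large $\lambda$ since the principal symbol of $u$ is nonzero. Differentiating the critical value gives
  \[
    \varphi'(0)=-(\pa_\sigma\psi_\sigma)(y(0))=-s(y(0))=0.
  \]

  \pfstep{Step 3: the boundary derivative.} Put $G_\lambda=F_\lambda/F_\lambda(0)$. For large $\lambda$, and with constants independent of $\lambda$, we obtain from~\eqref{EqSStat} and~\eqref{EqSGrowth} that
  \begin{gather*}
    |G_\lambda'(0)|\leq C,\qquad \log|G_\lambda(\sigma)G_\lambda(-\sigma)|\leq C\sigma^2\quad(0\leq\sigma\leq\eps),\\
    \log|G_\lambda(\sigma)|\leq C\log\lambda+m\log(1+|\sigma|)\quad(\Im\sigma\geq 0).
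  \end{gather*}
  By~\eqref{EqSSmall}, for every $K>0$ we also have $\log|G_\lambda|\leq-K\log\lambda$ on $J$ once $\lambda\geq\lambda_K$. Since $G_\lambda$ is holomorphic and polynomially bounded in the upper half plane,
  \[
    \frac{\log|G_\lambda(it)|}{t}\leq\frac1\pi\int_\R\frac{\log|G_\lambda(\sigma)|}{\sigma^2+t^2}\,\dd\sigma,\qquad t>0.
  \]
  As $t\to 0$, the left hand side tends to $\Re(iG_\lambda'(0))\geq-C$. On the right, the interval $[-\eps,\eps]$ contributes at most $C$, by symmetrization in $\sigma$. We conclude that
  \[
    -C\leq C+C\log\lambda-\frac{K\log\lambda}{\pi}\int_J\frac{\dd\sigma}{\sigma^2},\qquad\lambda\geq\lambda_K,
  \]
  where $C$ is independent of $K$ and $\lambda$. This is false when $K$ is large.
\end{proof}

\section{Geometry of non-diffractive cone points}
\label{SG}

The following is our main geometric result. It holds for every potential $V$.

\begin{thm}[Geodesics on the cross section]
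\label{ThmG}
  Suppose that $P$ is non-diffractive.
  \begin{enumerate}
  \item\label{ItGClosed}{\rm (Closed geodesics.)} Any two points of $Y$ lie on a common $2\pi$-periodic geodesic.
  \item\label{ItGDich}{\rm (Dichotomy.)} Either $Z_x\cap Z_{x'}\neq\emptyset$ for all $x,x'\in Y$, or every $Z_x$ is a single point.
  \item\label{ItGBl}{\rm (Blaschke property.)} If $T>0$ is such that $\Phi_T=\Phi_\pi$ and \eqref{EqIRay} holds, then $\inj Y=\diam Y=T$.
  \end{enumerate}
\end{thm}

By part~\eqref{ItGClosed}, the $2\pi$-periodic directions at each point have positive measure. For analytic $Y$, all geodesics are therefore $2\pi$-periodic, which recovers \cite[Theorem~1]{GW}.

We use the continuous function $D(x,y)=\dist(y,Z_x)$. Non-diffraction enters the proof only through the next lemma.

\begin{lemma}[Shortest paths to the front]
\label{LemmaG}
  Suppose $P$ is non-diffractive. Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in Z_x$ and $D(x,\gamma(\delta))=|\delta|$ for some $\delta\neq 0$. Then $\gamma(\pi)=\gamma(-\pi)=x$.
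\end{lemma}
\begin{proof}
  We may assume $\delta>0$. Let $0<\eps<\min(\delta,\inj Y)$. By the triangle inequality, $Z_x$ is disjoint from the open ball of radius $\eps$ around $\gamma(\eps)$. Thus $f=\eps-\dist(\gamma(\eps),\cdot)$ is nonpositive on $Z_x$. It is smooth near $z=\gamma(0)$, with $f(z)=0$ and $\dd f(z)=\gamma'(0)$. By Lemma~\ref{LemmaRA}, Proposition~\ref{PropS} applies to a diagonal entry of $A\delta_x$. Since $z\in Z_x$, the fiber of $\Lambda_x$ over $z$ is nonempty, so $\pm\gamma'(0)\in\Lambda_x$. This says that $\Phi_{-\pi}(\pm\gamma'(0))\in S_xY$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmG}]
  \pfstep{Closed geodesics.} If a geodesic of length $l$ joins $x$ to $y$, then extending or shortening it gives $D(x,y)\leq|l-\pi|$. By Lemma~\ref{LemmaG}, or trivially if $D(x,y)=0$, there is such a geodesic with $l=\pi+D(x,y)$. Thus $D(x,y)$ is the minimum of $|l-\pi|$ over all geodesics joining $x$ and $y$. In particular, $D$ is symmetric.

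  Let $\delta=D(x,y)>0$, and choose a unit speed geodesic with $\gamma(0)\in Z_x$ and $\gamma(\delta)=y$. Then $\gamma(\pi)=x$. For $0<t\leq\delta$, we have
  \[
    \gamma(t+\pi)\in Z_{\gamma(t)},\qquad D(\gamma(t),\gamma(\pi))=D(x,\gamma(t))=t.
  \]
  Lemma~\ref{LemmaG}, applied to the point $\gamma(t)$ and the geodesic $\gamma(t+\pi+\cdot)$, gives $\gamma(t+2\pi)=\gamma(t)$. As this holds on an interval, $\gamma$ is $2\pi$-periodic. The set $Z_x$ has measure zero, so the remaining case $y\in Z_x$ follows by taking limits.

  \pfstep{Dichotomy.} As in Frankel's theorem \cite{Frankel}, we consider a shortest segment between two fronts. Put $\delta(x,x')=\dist(Z_x,Z_{x'})$, which is continuous. Extending a minimizing geodesic from $x$ to $x'$ shows that $\delta(x,x')\leq\dist(x,x')$. Suppose $\delta=\delta(x,x')>0$, and choose a unit speed geodesic with $\gamma(0)\in Z_x$ and $\gamma(\delta)\in Z_{x'}$. Lemma~\ref{LemmaG} applies at both ends and gives $\gamma(-\pi)=x$ and $\gamma(\delta-\pi)=x'$. Hence $\dist(x,x')\leq\delta$.

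  The ratio $\delta(x,x')/\dist(x,x')$ is therefore a continuous function with values in $\{0,1\}$ on the complement of the diagonal, which is connected since $d\geq 2$. If it is identically $0$, any two fronts meet. If it is identically $1$, the fronts are pairwise disjoint. In that case, $x,x'\in Z_y$ implies $y\in Z_x\cap Z_{x'}$ and thus $x=x'$.

  \pfstep{Continuity of the last arrival.} Now suppose $\Phi_T=\Phi_\pi$. We may then replace $\pi$ by $T$ in the definition of $Z_x$ and in Lemma~\ref{LemmaG}. Thus $D(x,y)\leq|l-T|$ whenever a geodesic of length $l$ joins $x$ to $y$, and there is a geodesic from $x$ to $y$ of length $|T-D(x,y)|$.

  If we had $\dist(x,y)>T$, then $D(x,y)\leq\dist(x,y)-T$, so $|T-D(x,y)|<\dist(x,y)$, which is impossible. Hence $\diam Y\leq T$ and $D\leq T$. It follows that
  \[
    \tau(x,y):=T-D(x,y)
  \]
  is the largest length $l\leq T$ of a geodesic from $x$ to $y$. In particular, this largest length is continuous on $Y\times Y$.

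  \pfstep{Blaschke property.} Let $\Omega$ be the set of pairs $(x,y)$ with $y$ not in the cut locus of $x$. It is open and dense. It is also connected, since it retracts onto the diagonal along minimizing geodesics. The set
  \[
    \cU=\{(x,y)\in\Omega\colon\tau(x,y)=\dist(x,y)\}
  \]
  is closed in $\Omega$. Minimizing geodesics are unique on $\Omega$, so $\cU$ consists of those pairs in $\Omega$ which are joined by exactly one geodesic of length $\leq T$. By \eqref{EqIRay}, it is nonempty.

  To see that $\cU$ is open, suppose that $(x_j,y_j)\to(x,y)\in\cU$, and that $w_j,w_j'\in T_{x_j}Y$ have length $\leq T$ and are both mapped to $y_j$ by $\exp_{x_j}$. By compactness, both sequences converge to the unique $w\in T_xY$ with $|w|\leq T$ and $\exp_xw=y$. Since $y$ is not a cut point of $x$, the map $(x,w)\mapsto(x,\exp_xw)$ is a local diffeomorphism there. Hence $w_j=w_j'$ for large $j$.

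  Therefore $\cU=\Omega$. On the diagonal, this gives $\tau(x,x)=0$, that is, $\dist(x,Z_x)=T$. So every geodesic segment of length $T$ is minimizing, and $\inj Y\geq T\geq\diam Y$.
\end{proof}

\section{Applications}
\label{SA}

We treat the conic Laplacian under the single ray condition in \S\ref{SsAL}, inverse square potentials in \S\ref{SsAV}, and the remaining cases of Theorem~\ref{ThmIL} in \S\ref{SsAZ}.

\subsection{Conic Laplacians}
\label{SsAL}

Let $V=0$ and $N=1$. We denote the eigenvalues of $\nu$, with multiplicity, by $\nu_0<\nu_1\leq\nu_2\leq\cdots$. This is consistent with our earlier notation, since the constants have eigenvalue $\frac{d-1}{2}$.

\begin{prop}[Spectrum and volume]
\label{PropAVol}
  If $\Delta_g$ is non-diffractive and $\inj Y\geq\pi$, then $\nu_j\in\nu_0+\N_0$ for all $j$, and $\vol(Y)=\vol(\Sph^d)$.
\end{prop}
\begin{proof}
  \pfstep{Step 1: a vanishing trace.} Let $G$ be an even Schwartz function with $\supp\hat G\subset(-\pi,\pi)$. By finite speed of propagation, the smooth kernel of $G(\nu)=\frac{1}{2\pi}\int\hat G(t)\cos(t\nu)\,\dd t$ is supported in $\{\dist<\pi\}$. The kernel of $A$ is supported in $Z\subset\{\dist=\pi\}$. Hence $AG(\nu)$ has trace zero. With $\theta_j=\pi(\nu_j-\nu_0)$, this reads
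  \begin{equation}
  \label{EqATrace}
    \sum_{j\geq 0}e^{-i\theta_j}G(\nu_j)=0.
  \end{equation}
  Put
  \[
    \Pi(\lambda)=\prod_{l=0}^{d-1}(\lambda-\nu_0+l),\qquad F(\lambda)=\frac{\sin\pi(\lambda-\nu_0)}{\Pi(\lambda)}.
  \]
  The zeros of $\Pi$ are $-\nu_0,-\nu_0+1,\ldots,\nu_0$, and numerator and denominator both have parity $(-1)^d$. Thus $F$ is an even entire function of exponential type $\pi$, bounded on $\R$, with $F(\nu_0)=\pi/(d-1)!$. Fix a real even Schwartz function $\chi$ with $\chi(0)=1$ and $\supp\hat\chi\subset(-1,1)$. For small $\eps>0$, we may use
  \[
    G_\eps(\lambda)=F((1-\eps)\lambda)\chi(\eps\lambda)
  \]
  in~\eqref{EqATrace}, since $(1-\eps)\pi+\eps<\pi$. Writing $w_j=\chi(\eps\nu_j)/\Pi((1-\eps)\nu_j)$ for $j\geq 1$, we get
  \begin{equation}
  \label{EqASum}
    G_\eps(\nu_0)+\sum_{j\geq 1}e^{-i\theta_j}\bigl(\sin\theta_j\cos(\pi\eps\nu_j)-\cos\theta_j\sin(\pi\eps\nu_j)\bigr)w_j=0.
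  \end{equation}

  \pfstep{Step 2: the spectrum.} For $j\geq 1$, the number $p_j=1/\Pi(\nu_j)$ is positive and comparable to $\nu_j^{-d}$, and $\Pi(\nu_j)/\Pi((1-\eps)\nu_j)=1+\cO(\eps)$ uniformly in $j$. With $h(t)=\min(t,t^{-1})$, we therefore have
  \begin{equation}
  \label{EqAWeights}
    \bigl|\cos(\pi\eps\nu_j)w_j-1_{\{\eps\nu_j\leq 1\}}p_j\bigr|+|\sin(\pi\eps\nu_j)w_j|\leq Ch(\eps\nu_j)p_j.
  \end{equation}
  Weyl's law states that $\#\{j\colon\nu_j\leq\lambda\}\sim C_Y\lambda^d$, where
  \[
    C_Y=\frac{2}{d!}\,\frac{\vol(Y)}{\vol(\Sph^d)}.
  \]
  The sum of the $p_j$ over a dyadic range of $\nu_j$ is thus bounded, and so $\sum_{j\geq 1}h(\eps\nu_j)p_j\leq C$ uniformly in $\eps$. The imaginary part of~\eqref{EqASum}, together with~\eqref{EqAWeights} and the Cauchy--Schwarz inequality, gives
  \[
    \sum_{j\geq 1,\ \eps\nu_j\leq 1}p_j\sin^2\theta_j\leq C\sum_{j\geq 1}h(\eps\nu_j)p_j|\sin\theta_j|\leq C\Bigl(\sum_{j\geq 1}h(\eps\nu_j)p_j\sin^2\theta_j\Bigr)^{1/2}.
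  \]
  The right hand side is bounded as $\eps\to 0$, so $\sum p_j\sin^2\theta_j<\infty$. By dominated convergence, the right hand side then tends to $0$. Hence $\sin\theta_j=0$ for all $j$.

  \pfstep{Step 3: the volume.} Equation~\eqref{EqASum} now reads $G_\eps(\nu_0)=\sum_{j\geq 1}\sin(\pi\eps\nu_j)w_j$. By~\eqref{EqAWeights}, the terms with $\eps\nu_j\notin[\eta,\eta^{-1}]$ contribute $\cO(\eta)$. In the other terms, $w_j=(1+o(1))\chi(\eps\nu_j)\nu_j^{-d}$. Letting $\eps\to 0$ and then $\eta\to 0$, Weyl's law gives
  \[
    \frac{\pi}{(d-1)!}=d\,C_Y\int_0^\infty\chi(t)\frac{\sin\pi t}{t}\,\dd t=\frac{d\,C_Y}{4}\int_{-\pi}^\pi\hat\chi(t)\,\dd t=\frac{\pi d\,C_Y}{2}.
  \]
  Thus $C_Y=2/d!$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIL}\eqref{ItIRay}]
  Theorem~\ref{ThmG}\eqref{ItGBl} with $T=\pi$ gives $\inj Y=\pi$. By Proposition~\ref{PropAVol}, equality holds in (B1), so $Y$ is the unit sphere.
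\end{proof}

\subsection{Inverse square potentials}
\label{SsAV}

Let $Y$ be a compact rank one symmetric space of diameter $T=\pi/k$, with $k\in\N$ odd. We recall some standard facts, see \cite[Chapter~3]{Besse} and \cite[Chapter~V, \S4]{HelgasonBook}. All geodesics have period $2T$. The set $Z_x$ is the cut locus of $x$; it is a submanifold of some dimension $b$ and codimension $c=d-b\geq 1$, and $\Lambda_x=N^*Z_x\setminus 0$. Put
\[
  \rho=\nu_0-\frac b4=\frac{d+c-2}{4}.
\]
The distinct eigenvalues of $\Delta_Y$ are $k^2j(j+2\rho)$, $j\in\N_0$, and the zonal eigenfunctions are the Jacobi polynomials $P_j^{(d/2-1,\,c/2-1)}(\cos(k\dist(x,\cdot)))$.

\begin{prop}[Cones over symmetric spaces]
\label{PropAV}
  For such $Y$, the operator~\eqref{EqIP} is non-diffractive if and only if $b\in 4\N_0$ and $V=(k^2\rho^2-\nu_0^2)I$.
\end{prop}
\begin{proof}
  Take $\mu=k\rho$ in~\eqref{EqRRef}. The condition on $V$ then reads $W=0$. On the $j$-th eigenspace, we have $\nu_\circ=k(j+\rho)$ and thus $A_\circ=e^{-i\pi k\rho}(-1)^j$.

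  \pfstep{Sufficiency.} Let $b=4q$. The following computation is the one underlying Helgason's inversion formula for the antipodal Radon transform \cite{HelgasonRadon}. Let $Rf(x)$ be the mean of $f$ over $Z_x$. On the $j$-th eigenspace, $R$ is multiplication by the ratio of the values of the Jacobi polynomial at $-1$ and $1$, which is
  \[
    (-1)^j\,\frac{\Gamma(d/2)}{\Gamma(c/2)}\,\frac{\Gamma(j+c/2)}{\Gamma(j+d/2)}.
  \]
  Since $\frac d2=\frac c2+2q$ and $\rho=\frac c2+q-\frac12$, we have
  \[
    \frac{\Gamma(j+d/2)}{\Gamma(j+c/2)}=\prod_{l=1}^q\bigl((j+\rho)^2-(l-\tfrac12)^2\bigr).
  \]
  This is a polynomial in the eigenvalue of $\Delta_Y$. Hence $A_\circ=p(\Delta_Y)R$ for a polynomial $p$, and the kernel of $A_\circ$ is supported in $Z$.

  \pfstep{Necessity: the dimension.} Suppose $P$ is non-diffractive, and fix $x\in Y$. Use Fermi coordinates $(y',y'')$ in which $Z_x=\{y''=0\}$. The geodesic symmetry at $x$ maps $\gamma_v(T+t)$ to $\gamma_v(T-t)$, so it is given by $(y',y'')\mapsto(y',-y'')$. On $\Lambda_x$, it corresponds to $v\mapsto-v$.

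  By Lemma~\ref{LemmaRA}, the distributions $A\delta_x$ and $A_\circ\delta_x$ are conormal to $Z_x$. Their full symbols, defined by the Fourier transform in $y''$ after an even cutoff, are classical of order $\frac d4+\frac{d-2c}{4}=\frac b2$. Denote their first two homogeneous terms by $a_0,a_1$ and $a_0^\circ,a_1^\circ$, respectively; these are functions of $(y',\xi'')$. Then $a_0^\circ$ vanishes nowhere, and
  \[
    a_0=a_0^\circ I,\qquad a_1=a_1^\circ I+a_0^\circ Q,
  \]
  where $Q$ is the function~\eqref{EqRq}. Since $A_\circ$ commutes with isometries, $a_0^\circ$ and $a_1^\circ$ are even in $\xi''$.

  A distribution supported in $\{y''=0\}$ is locally a finite sum $\sum u_\beta(y')\pa^\beta\delta(y'')$ \cite[Theorem~2.3.5]{Hormander}. The full symbol of $A\delta_x$ is thus a polynomial in $\xi''$. Hence $a_0^\circ$ is a nonzero even homogeneous polynomial of degree $b/2$, and so $b\in 4\N_0$.

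  \pfstep{Necessity: the potential.} By the first step, the full symbol of $A_\circ\delta_x$ is now a polynomial as well. Therefore, $a_0^\circ Q=a_1-a_1^\circ I$ is a homogeneous polynomial of the odd degree $b/2-1$ if $b>0$, and it vanishes if $b=0$. In both cases $Q$ is odd under $v\mapsto-v$, that is,
  \[
    \int_{-\pi}^\pi W(\gamma_v(t))\,\dd t=0\qquad\text{for all }v\in SY.
  \]
  Thus $W$ has integral zero over every closed geodesic. (This integral is the band invariant of \cite{Weinstein}.) If $b>0$, then $Y$ is a projective space, each point of which lies in a totally geodesic $\mathbb{RP}^2$. By Funk's theorem, an even function on $\Sph^2$ with vanishing integrals over great circles is zero, so $W=0$.

  If $b=0$, then $Y$ is a sphere and $\int_0^\pi W(\gamma_v(t))\,\dd t=0$ for all $v$. Differentiating along the geodesic flow gives $W(\gamma_v(\pi))=W(\gamma_v(0))$. As $k$ is odd, this says that $W$ is even, and Funk's theorem on great $2$-spheres again gives $W=0$.
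\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIV}]
  If $P$ is non-diffractive, then $Y$ is a compact rank one symmetric space of diameter $\pi$ by Theorem~\ref{ThmG}\eqref{ItGBl} and (B3). For $\Sph^d$, $\mathbb{RP}^m$, $\mathbb{CP}^m$, $\mathbb{HP}^m$, $\mathbb{OP}^2$, we have $b=0$, $m-1$, $2m-2$, $4m-4$, $8$, respectively. Both implications now follow from Proposition~\ref{PropAV} with $k=1$.
\end{proof}

\subsection{Zoll cross sections and space forms}
\label{SsAZ}

We return to $V=0$.

\begin{proof}[Proof of Theorem~\ref{ThmIL}\eqref{ItIZoll}]
  Since the geodesics are simple, there are no nonconstant geodesic loops of length $<\ell$. Thus \eqref{EqIRay} holds for all $T<\ell$. If $\ell>\pi$, part~\eqref{ItIRay} applies, so we assume $\ell\leq\pi$.

  \pfstep{The case $\pi/\ell\notin\N$.} Choose $T\in(0,\ell)$ with $T\equiv\pi\bmod\ell$, so $\Phi_T=\Phi_\pi$. By Theorem~\ref{ThmG}\eqref{ItGBl} and (B3), $Y$ is a compact rank one symmetric space of diameter $T$. Hence $\ell=2T$, and $\pi=kT$ with $k\geq 3$ odd. Proposition~\ref{PropAV} gives $k\rho=\nu_0$. But $\rho\geq\nu_0/2$, so this case does not occur.

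  \pfstep{The case $m=\pi/\ell\in\N$.} Now $\Phi_\pi$ is the identity, and $A$ is a pseudodifferential operator of order $0$ whose kernel is supported on the diagonal. It is therefore multiplication by a function. Applying it to constants gives $A=e^{-i\pi\nu_0}$, so
  \begin{equation}
  \label{EqAZ}
    \nu_j\in\nu_0+2\Z\qquad\text{for all }j.
  \end{equation}
  On the other hand, by (B4), the distance from $\nu_j$ to $2m\Z+\frac m2(\alpha+d-1)$ tends to $0$. Hence
  \[
    m(\alpha+d-1)\equiv d-1\bmod 4.
  \]
  Suppose $\alpha>0$. If $d$ is even, then $\alpha$ is odd by (B4), and the two sides have different parity. If $d$ is odd, then $Y$ is a homotopy sphere and $\alpha=d-1$, so $d\equiv 1\bmod 4$; this is the excluded case.

  Therefore $\alpha=0$. By Lemma~\ref{LemmaRFocus} with $T=\ell$, the manifold $Y$ has constant curvature $m^2$. Thus, for infinitely many $l\in\N$, the operator $\nu$ has the eigenvalue
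  \[
    \bigl(m^2(l+\nu_0)^2-(m^2-1)\nu_0^2\bigr)^{1/2}.
  \]
  Its difference from $m(l+\nu_0)$ tends to $0$, and lies in $\frac12\Z$ by~\eqref{EqAZ}. The difference therefore vanishes for large $l$, which forces $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIL}\eqref{ItINear}]
  By Theorem~\ref{ThmG}\eqref{ItGDich}, every $Z_x$ is a single point. Hence every normal Jacobi field which vanishes at time $0$ vanishes at time $\pi$. If a nonzero such field also vanished at some $t\in(0,\pi)$, there would be a geodesic segment of length $\min(t,\pi-t)\leq\pi/2$ with conjugate endpoints. So Lemma~\ref{LemmaRFocus} applies with $T=\pi$, and $Y$ has constant curvature $1$.

  Finally, consider a metric which is $\mathcal C^2$-close to one of constant curvature $1$. Its sectional curvature is less than $4$, so the first hypothesis holds by Rauch's comparison theorem. For the metric of constant curvature, $Z_x$ and $Z_{x'}$ are distinct points whenever $x\neq x'$. For a fixed such pair, the two sets remain disjoint for nearby metrics, since geodesics depend continuously on the metric.
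\end{proof}

\end{document}
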